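\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Fox's inequalities for arbitrary alternating links]{Almost linearly many of Fox's trapezoidal inequalities hold for every alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_0,\dots,a_d$ be the absolute values of the coefficients of the Alexander polynomial of a non-split alternating link. Fox conjectured that $a_{k-1}\le a_k$ for $k\le d/2$. We prove this for every such link and every $k\le cd/\log d$, where $c>0$ is an absolute constant. The remaining inequalities reduce to a class of diagrams that we call trim. For these, we show that an inequality can fail only at a coefficient that is within a factor $\exp(O(\sqrt d\log d))$ of the largest one. The proof studies a random state in Crowell's formula, using Euler tours, random walks, and the isoperimetric inequality for log-concave measures.
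\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

All links in this paper are oriented and non-split. For an alternating link $L$, write
\[
\Delta_L(-t)\doteq a_0+a_1t+\dots+a_dt^d .
\]
Then $a_k=a_{d-k}>0$ for every $k$ \cite{Cr,Mu58}. For a knot, $d$ is twice the genus.

\begin{conj}[Fox \cite{Fox}]\label{fox}
If $1\le k\le d/2$, then $a_{k-1}\le a_k$. If equality holds, then $a_{k-1}=\dots=a_{\lfloor d/2\rfloor}$.
\end{conj}

We do not prove the whole conjecture. Our main result establishes an initial segment of its inequalities, with no assumption on the link, whose length is optimal up to a logarithmic factor.

\begin{theo}\label{main}
There is an absolute constant $c>0$ such that, for every alternating link with $d\ge2$,
\[
a_{k-1}\le a_k\qquad\text{for all}\quad 1\le k\le \frac{c\,d}{\log d}.
\]
\end{theo}

The table compares this with earlier work, which is discussed in Subsection~\ref{survey}.

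\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Reference & Alternating links covered & Range of $k$\\
\hline
\cite{Ha,Mu85} & two-bridge, algebraic & all\\
\cite{OS,Jo,St} & knots of genus at most four & all\\
\cite{HMV,KMP,GY1,GY2} & special & all\\
\cite{AJK,MSV} & Murasugi sums of length at most two & all\\
\cite{AJK} & with a coherent twist of $p$ crossings & $k\le p-3$\\
\cite{OS} & all knots & $k=1$\\
Theorem~\ref{main} & all links & $k\le cd/\log d$\\
\hline
\end{tabular}
\end{center}

Call $k$ a \emph{descent} if $1\le k\le d/2$ and $a_k<a_{k-1}$. In Subsection~\ref{crowell}, we show that it suffices to rule out descents for \emph{trim} diagrams; see Definition~\ref{trimdef}. Our second result says where the descents of these diagrams could lie.

\begin{theo}\label{second}
There are absolute constants $c,C>0$ with the following property. If $k$ is a descent of a trim diagram whose longest twist has $p$ crossings, then
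\[
a_k\ge e^{-C\sqrt d\,\log d}\,\max_j a_j
\qquad\text{and}\qquad
k\ge c\,\min\Big(d,\ \frac{d^2}{p^2\log d}\Big).
\]
\end{theo}

Section~\ref{comb} is combinatorial. After a rescaling by the Alexander numbering, Crowell's weights form a circulation. Subsections~\ref{twists} and~\ref{tours} bound the lengths and the number of twists in terms of a descent.

In Section~\ref{prob}, we choose a state at random, with a bias that makes a given descent the median degree. In Subsection~\ref{boxes}, we show that the probability of a descent is small. In Subsection~\ref{iso}, we show that the probability of a median is not small. We compare the two estimates in Subsection~\ref{proofs}.

Throughout, $c$ and $C$ are positive constants that may change from line to line and do not depend on the link. We write $[m]=1+t+\dots+t^{m-1}$.

\section{Fox's conjecture and the Crowell graph}\label{comb}

\subsection{Introduction}\label{survey}

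The first cases of Conjecture~\ref{fox} include two-bridge links, due to Hartley \cite{Ha}, and a family of algebraic links, due to Murasugi \cite{Mu85}. The inequalities of Ozsv\'ath and Szab\'o \cite{OS} imply $a_0\le a_1$ for all alternating knots and settle genus two. Jong \cite{Jo} and Stoimenow \cite{St} treated small genus by a reduction to finitely many diagrams.

Hafner, M\'esz\'aros, and Vidinas \cite{HMV} proved the conjecture for special alternating links. Other proofs and extensions were given by K\'alm\'an, M\'esz\'aros, and Postnikov \cite{KMP} and by Gao and Yuan \cite{GY1,GY2}.

Our starting point is the work of Azarpendar, Juh\'asz, and K\'alm\'an \cite{AJK}. They proved the conjecture for Murasugi sums of special alternating links in which each sum has length at most two; see also \cite{MSV}. They showed that a long coherent twist forces an initial segment of the inequalities, and they obtained further inequalities that are weaker by a factor depending on the diagram. Boninger \cite{Bo} found other sequences attached to an arbitrary alternating link that are trapezoidal. The only one of Fox's inequalities that we have found in the literature for all alternating knots is $a_0\le a_1$.

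\subsection{Crowell's formula and trim diagrams}\label{crowell}

Let $D$ be a reduced alternating diagram with $n$ crossings and $s$ Seifert circles. Then $d=n-s+1$ \cite{Cr,Mu58}, and we assume $d\ge2$. The \emph{Crowell graph} has the crossings as vertices. Its edges are those of the projection, each directed from its over-crossing end to its under-crossing end. Incoming and outgoing edges alternate around each vertex. Hence every Seifert circle, and the boundary of every region, is a simple directed cycle.

Give the regions non-negative indices that increase by one when we cross the link from its left to its right. The \emph{height} $\varphi(e)$ of an edge is the larger of the two adjacent indices. It is constant on each Seifert circle. The two circles at a crossing $v$ have heights $\varphi(v)$ and $\varphi(v)+1$, for some integer $\varphi(v)$. We call these circles, and their edges at $v$, \emph{lower} and \emph{upper}. Two of the regions at $v$ have index $\varphi(v)$. The other two, of indices $\varphi(v)\pm1$, are the \emph{side regions} of $v$.

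An \emph{arborescence} is a spanning tree $T$ directed away from a root $r$. Let $\deg T$ be the number of vertices that $T$ enters by the upper edge. Crowell's formula \cite{Cr}, in the form recalled in \cite[Subsection~2.2]{AJK}, states that
\begin{equation}\label{crow}
P_r(t):=\sum_T t^{\deg T}=t^m\sum_{k=0}^d a_kt^k
\end{equation}
for some $m\ge0$. As $m+d\le n-1$, we have $m\le s-2$.

Let $P_r(\mathbf t)$ be the refinement in which a vertex $v$ entered by its upper edge has weight $t_{\varphi(v)}$. The weights $w_e=\prod_{i<\varphi(e)}t_i$ are constant on Seifert circles, so they form a circulation. By the matrix-tree theorem, $\sum_T\prod_{e\in T}w_e$ does not depend on the root. In other words,
\begin{equation}\label{root}
P_r(\mathbf t)\Big/\prod_{i<\varphi(r)}t_i\quad\text{is independent of } r .
\end{equation}

A \emph{twist} is a class of the equivalence relation on crossings generated by lying on a common bigon. Let $\tau$ be the number of twists. We set aside the standard diagram of the $(2,d+1)$ torus link, whose polynomial is $[d+1]$. In any other diagram, a twist with at least three crossings is an open chain. Its two strands are either parallel, in which case it is \emph{coherent}, or antiparallel. All crossings of a coherent twist have the same height and the same side regions.

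\begin{defi}\label{trimdef}
Such a diagram is \emph{trim} if all its twists with at least three crossings are coherent, and no two of them have the same pair of side regions. We call these twists \emph{long}.
\end{defi}

The next lemma is a version of the reduction to generators in \cite{Jo,St}.

\begin{lemm}\label{reduce}
The polynomial $\sum a_kt^k$ of an alternating link with $d\ge 2$ is a sum of copies of $[d+1]$ and of polynomials of trim diagrams with the same $d$. A trim diagram satisfies $n\le6d$ and $m<2\tau$.
\end{lemm}

\begin{proof}
We use induction on the crossing number. Take a reduced alternating diagram with as many bigons as possible. If two coherent twists with at least three crossings had the same side regions, flypes would merge them and create one more bigon.

Suppose there is an antiparallel twist with at least three crossings. Changing one of its crossings gives an alternating link $L'$ in which the twist is shorter by two. Smoothing the crossing gives an alternating link $L''$ with at most $n-3$ crossings. Their polynomials have degrees $d$ and $d-1$. By the skein relation, the polynomial of $L$ is a signed sum of those of $L'$ and of $L''\#(\text{Hopf link})$. Counting spanning trees of the Tait graph gives $\det L=\det L'+2\det L''$, so both signs are positive. Both links have fewer than $n$ crossings, which proves the first claim.

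The Seifert graph of a trim diagram has cycle rank $d$ and no bridges. Its vertices of degree two are bigons, and no two of them are adjacent. Suppressing them leaves at most $3(d-1)$ edges, so $n\le6d$. Each twist contributes at most two edges to a spanning tree of the Seifert graph, so $s-1\le2\tau$.
\end{proof}

From now on, $D$ is trim.

\subsection{Coherent twists}\label{twists}

Number the crossings of a long twist $v_1,\dots,v_p$ along its upper circle. The lower circle then runs from $v_p$ to $v_1$. Unless stated otherwise, the root $r$ is the crossing $v_1$ of a longest twist; if there is no long twist, it is arbitrary.

An arborescence contains no bigon. Hence it enters $v_1,\dots,v_x$ by their upper edges and $v_{x+1},\dots,v_p$ by their lower edges, for some \emph{position} $x\in\{0,\dots,p\}$. If $v_1$ is the root, we ignore the condition at $v_1$ and take $x\ge1$. The twist is \emph{open} if $0<x<p$. The rest of the graph meets the twist only at $v_1$ and $v_p$. So the possible completions depend only on whether $x=0$, $x=p$, or the twist is open, and they are the same for every length $p\ge2$.

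Delete $v_2,\dots,v_{p-1}$, and let $F$ be the generating polynomial of the spanning forests directed away from the two roots $v_1$ and $v_p$. Let $A$ count the forests in which the tail of the lower edge into $v_p$ belongs to the tree of $v_1$. Let $B$ count those in which the tail of the upper edge into $v_1$ belongs to the tree of $v_p$. The following is a variant of the stabilization formula of \cite[Subsection~2.2]{AJK}.

\begin{lemm}\label{twistformula}
For $p\ge2$, we have
\[
P_{v_1}=t^{p-1}F+[p-1]A=F+t[p-1]B=P_{v_p}
\qquad\text{and}\qquad (1-t)P_{v_1}=A-t^pB .
\]
The same holds for the refined polynomials, with $t=t_{\varphi(v_1)}$.
\end{lemm}

\begin{proof}
Summing over the positions gives the formulas for $P_{v_1}$ and $P_{v_p}$, and they are equal by \eqref{root}. It follows that $(1-t)F=A-tB$, and hence $(1-t)P_{v_p}=A-tB+(t-t^p)B$.
\end{proof}

If there is a long twist of height $i$, let $q_i+2$ be the greatest length of such a twist. Otherwise, let $q_i=0$.

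\begin{prop}\label{layers}
If $k$ is a descent, then $\sum_iq_i<2(k+m)$.
\end{prop}

\begin{proof}
Write $P_r(\mathbf t)=\sum_\alpha b(\alpha)\mathbf t^\alpha$. By \eqref{root}, a change of root shifts each exponent by at most one. So Lemma~\ref{twistformula} shows that $b(\alpha)$ is non-decreasing in $\alpha_i$ on $[0,q_i]$, whatever the other exponents are.

Suppose $u=k+m\le\frac12\sum q_i$. Partition the vectors $\alpha$ according to the set $I=\{i:\alpha_i\le q_i\}$ and the values of $\alpha_i$ for $i\notin I$. Each part is a copy of $\prod_{i\in I}[0,q_i]$ on which $b$ is monotone. Its vectors of total degree $u$ have rank at most $\frac12\sum_{i\in I}q_i$. A symmetric chain decomposition \cite{BTK} therefore maps the vectors of degree $u-1$ injectively to larger vectors of degree $u$. Summing gives $a_{k-1}\le a_k$.
\end{proof}

\subsection{Euler tours and flips}\label{tours}

Fix an edge $e_0$ from some vertex $r'$ to $r$. Cutting a directed Euler tour in the middle of $e_0$ gives a word in which each vertex occurs twice. The edges of first entry to the vertices other than $r$ form an arborescence $T$. The edges of last exit from the vertices other than $r'$ form a spanning tree $T^*$ directed towards $r'$. All out-degrees are two, so each of these constructions is a bijection from tours to trees \cite{AB}. We identify the tour with $T$. Let $\deg T^*$ be the number of vertices that $T^*$ leaves by the upper edge.

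A \emph{flip} of $T$ at $v\neq r$ replaces the edge of $T$ into $v$ by the other edge into $v$, provided the result is an arborescence. Flips of $T^*$ are defined in the same way, with outgoing edges.

A tour turns at every vertex, so it becomes a Jordan curve after we smooth the crossings, as in Kauffman's theory of trails \cite{Ka}.

\begin{lemm}\label{degsum}
The sum $\deg T+\deg T^*$ is the same for all tours. In particular, a flip of either tree changes $\deg T$ by $\pm1$.
\end{lemm}

\begin{proof}
The smoothing joins two opposite regions at each crossing. This arranges the regions into two trees, one on each side of the curve, and we root them at the regions adjacent to $e_0$. The first passage through $v$ runs from the parent region to the child region. Along this passage, the height of the outgoing edge minus the height of the incoming edge equals the index of the child minus $\varphi(v)$. Every non-root region is the child exactly once, so the sum of these differences does not depend on the tour. The first exit from a vertex is upper exactly when the last exit is lower, and the claim follows.
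\end{proof}

A \emph{peak} is an edge $v\to z$ that the tour uses between the first occurrence of $v$ and the second occurrence of $z$. The next lemma describes Kauffman's clock move.

\begin{lemm}\label{clock}
If $v\to z$ is a peak, then $T$ can be flipped at $v$. This edge remains a peak, and the set of peaks not incident to $v$ or $z$ is unchanged.
\end{lemm}

\begin{proof}
The word has the form $X\,z\,Y\,v\,z\,Y'\,v\,X'$. Exchange the two segments from $z$ to $v$. Interlaced letters correspond to crossings on opposite sides of the Jordan curve, so no three letters are pairwise interlaced. Thus no letter occurs in both $Y$ and $Y'$, and first occurrences remain first occurrences. Only the first entry to $v$ changes.
\end{proof}

\begin{lemm}\label{flips}
For every tour, $T$ and $T^*$ together have at least $\tau/5$ flips. The flips of each tree split into two families such that any subset of a family can be performed simultaneously.
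\end{lemm}

\begin{proof}
The tree $T$ can be flipped at $v\ne r$ exactly when the new parent is not a descendant of $v$. Order the children of each vertex, and consider the left-to-right and right-to-left preorders of $T$. The new parent precedes $v$ in at least one of them. Flips that respect the same order cannot create a cycle, which gives the two families. The same applies to $T^*$.

Let $\Phi$ and $\Phi^*$ be the numbers of flips of $T$ and $T^*$. The edges outside $T$ form a spanning tree of the dual graph. We claim that a region $R$ that is not a leaf of this tree has a boundary edge that can be flipped into $T$. Otherwise, each edge of $\partial R\setminus T$ closes a directed cycle with $T$, and this cycle bounds one of the branches of the dual tree at $R$. The regions along one side of a directed cycle all have the same checkerboard color. So the regions along the boundary of each branch have the color opposite to that of $R$, and distinct branches cannot share an edge. The complement of $\overline R$ is a disk, so there is only one branch. This proves the claim.

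Hence at most $2\Phi+2\Phi^*$ regions fail to be leaves of both dual trees. If a region with at least three edges is a leaf of both, then one of its edges lies in $T\cap T^*$. Such an edge leads from a second occurrence to a first occurrence. There are fewer of these edges than peaks, and there are at most $\Phi$ peaks by Lemma~\ref{clock}. So the number $\rho$ of regions that are not bigons satisfies $\rho\le4\Phi+2\Phi^*$.

There are $n+2$ regions, so $\tau=\rho-2+\eta$, where $\eta$ counts the twists with two crossings and two bigons. Each such twist has a vertex whose two incoming edges have the same tail. We call a vertex with this property a \emph{twin}. Any twin other than $r$ can be flipped, so $\eta\le\Phi+1$ and $\tau\le5(\Phi+\Phi^*)$.
\end{proof}

\begin{prop}\label{dilute}
If $k$ is a descent, then $\tau\le40k$.
\end{prop}

\begin{proof}
If $\deg T=m+j$, then each family contains at most $j$ flips that lower the degree, since the degree is never less than $m$. Counting the flips between degrees $m+k-1$ and $m+k$ in two ways gives
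$(\tau/5-4k)\,a_{k-1}\le4k\,a_k<4k\,a_{k-1}$.
\end{proof}

\section{Random arborescences}\label{prob}

\subsection{Introduction}

Put $\theta_*=203\log2$. For $0<\theta\le\theta_*$, let $t=e^{-\theta}$ and $Z=P_r(t)$, and define $\PP_\theta(T)=t^{\deg T}/Z$. We usually omit the subscript. Writing $p_f$ for the length of a twist $f$, we set
\[
H=\lceil1/\theta\rceil,\qquad S=S(\theta)=\sum_f\min(p_f,H).
\]
Note that $1\le\theta H\le C$.

The probability $\PP(T)$ is proportional to $\prod_{e\in T}w_e$, where $w_e=t^{\varphi(e)}$. Let $W_v$ be the total weight of the edges into $v$, which is also the total weight of the edges out of $v$. The \emph{backward walk} leaves $v$ along an incoming edge $e$ with probability $w_e/W_v$. The \emph{forward walk} does the same with outgoing edges.

We use two known results.

\begin{theo}[Wilson \cite{Wi}]\label{wilson}
Condition on the union $\gamma$ of the paths in $T$ from the root to some given vertices. Then the path in $T$ from any other vertex back to $\gamma$ is distributed as the loop-erasure of the backward walk stopped on $\gamma$.
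\end{theo}

\begin{theo}[Kannan, Lov\'asz, Simonovits {\cite[Theorem~5.2]{KLS}}]\label{kls}
Let $\mu$ be a probability measure with a log-concave density on a Euclidean space, and let $U_\epsilon$ denote the $\epsilon$-neighborhood of a Borel set $U$. Then, with an absolute constant $c$,
\[
\liminf_{\epsilon\to0}\frac{\mu(U_\epsilon)-\mu(U)}{\epsilon}\ \ge\ \frac{c\,\mu(U)(1-\mu(U))}{\int|x|\,d\mu(x)} .
\]
\end{theo}

\subsection{Boxes and the probability of a descent}\label{boxes}

The goal of this subsection is the following upper bound.

\begin{prop}\label{upper}
There is an absolute constant $c_0>0$ such that, if $k$ is a descent, then
\[
\PP(\deg T=k+m)\le Cn\theta^{-1}e^{-c_0\theta^2S}.
\]
\end{prop}

A \emph{box} is a set of arborescences whose generating polynomial has the form $t^a[m_1]\cdots[m_j]$, with \emph{sides} $m_i\ge2$. We will partition the arborescences into boxes so that a random arborescence very probably lies in a large box. The sides come either from open twists or from clock moves.

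\begin{lemm}\label{shorten}
Removing one crossing from a long twist multiplies $Z$ by a number $\kappa\le1$. If $\theta\le1/10$ and a side region of the twist has at most $N$ edges, then $\kappa\le1+\theta-1/(8N)$.
\end{lemm}

\begin{proof}
By \eqref{root}, we may compute $\kappa$ with the root at $v_p$. By Lemma~\ref{twistformula}, $1-\kappa=t^{p-1}B/P_{v_p}$, and this is the probability that $v_{p-1}$ is entered by its upper edge.

Split $v_p$ into a vertex $v^+$ on the upper circle and a vertex $v^-$ on the lower circle. Scale the weights so that these circles have weights $t$ and $1$. Let $h(v)$ be the probability that the backward walk from $v$ reaches $v^+$ before $v^-$. By Theorem~\ref{wilson}, $h(v_{p-1})=1-\kappa$.

Put $j_e=h(\text{head of }e)-h(\text{tail of }e)$. The sum of $w_ej_e$ over the edges into any vertex other than $v^\pm$ vanishes. The edge into $v^+$ has $j_e=\kappa$. As $w$ is a circulation, $\sum_ew_ej_e=0$, so the edge into $v^-$ has $j_e=-t\kappa$. For the same reason,
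\[
\sum_ew_ej_e^2=2\sum_ew_e\,j_e\,h(\text{head of }e)=2t\kappa .
\]
The boundary of the side region is a directed cycle in the split graph, and it contains exactly one of these two edges. Its other edges have weight at least $t^2$, and the sum of their $j_e$ has absolute value at least $t\kappa$. By the Cauchy--Schwarz inequality,
\[
2t\kappa\ge t\kappa^2+t^2\kappa^2+t^4\kappa^2/N .
\]
Thus $1/\kappa\ge1-\theta/2+1/(4N)$. Together with $\kappa\le1$, this gives the claim.
\end{proof}

\begin{lemm}\label{open}
We have $\EE\deg T\le CS$. Moreover, there is an absolute constant $C_1$ such that, if $S\ge C_1\tau$, then each of the inequalities
\[
\sum_{f\ \mathrm{open}}\min(p_f,H)\ge cS
\qquad\text{and}\qquad \deg T\ge cS
\]
holds with probability at least $1-2e^{-c\theta S}$.
\end{lemm}

\begin{proof}
Shortening a long twist to length two does not increase $Z$, so $\PP(x=p)\le t^{p-2}$. If the twist is open, its position has a truncated geometric distribution. Hence $\EE x\le pt^{p-2}+\min(p,1+1/\theta)\le C\min(p,H)$, which proves the first claim.

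Let $\ell=\lfloor\epsilon H\rfloor$, where $\epsilon=10^{-4}$. Since $H\ge S/\tau\ge C_1$, we may assume that $\theta\le1/10$, $\ell\ge6$, and $\epsilon/2\le\theta\ell\le2\epsilon$. Shorten each twist to length $p_f'=\min(p_f,\ell)$. The new diagram has $n'\ge\epsilon S/2$ crossings. Let $\mathcal F$ be the set of twists with $p'_f\ge6$. If $C_1$ is large, then $\sum_{\mathcal F}p_f'\ge n'-5\tau\ge n'/2$.

Join the two side regions of each $f\in\mathcal F$ by an edge. As $D$ is trim, this gives a simple planar graph, which has an orientation with out-degrees at most three. So we can choose a side region for each $f\in\mathcal F$, using no region more than three times. If the chosen region has $N_f$ edges in the new diagram, then $\sum N_f\le12n'$. With $\alpha_f=\max(0,1/(8N_f)-\theta)$, the Cauchy--Schwarz inequality gives
\[
\sum_{\mathcal F}\alpha_f\,p_f'^{\,2}\ \ge\ \frac{(n'/2)^2}{96n'}-\theta\ell n'\ \ge\ cn' .
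\]

Now remove a further $\nu_f$ crossings from each $f\in\mathcal F$. Here the $\nu_f$ are independent binomial random variables with $\lfloor p'_f/3\rfloor\ge p_f'/4$ trials and success probability $p_f'/\ell$. Let $\overline Z$ be the average value of $Z$ for the resulting diagram. By Lemma~\ref{shorten},
\[
\overline Z/Z\le\prod_{\mathcal F}\big(1-\alpha_fp'_f/\ell\big)^{p_f'/4}\le e^{-cn'/\ell}.
\]

On the other hand, shortening a twist does not decrease the weight of the positions $x=0$ and $x=p$. It multiplies the total weight of the open positions by $[p'_f-\nu_f-1]/[p_f-1]$. We have $[a]/[b]\ge a/b$ for $a\le b$, and $[\ell-1]/[p_f-1]\ge1-t^{\ell-1}\ge c$. So the average of this factor is at least $e^{-Cp_f'/\ell}$. Therefore
\[
\EE\exp\Big(-\frac C\ell\sum_{f\text{ open}}p'_f\Big)\le \overline Z/Z\le e^{-cn'/\ell}.
\]
Since $n'/\ell\ge c\theta S$, Markov's inequality proves the claim about open twists.

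Given everything except the positions $x_f$ of the open twists, these positions are independent, and $\EE e^{-\theta(x_f-1)}\le e^{-c\theta\min(p_f,H)}$. As $\deg T\ge\sum(x_f-1)$, a second application of Markov's inequality proves the last claim.
\end{proof}

\begin{lemm}\label{peaks}
There is a partition into boxes such that the box containing $T$ has at least $c\tau$ sides with probability at least $1-Ce^{-c\tau}$.
\end{lemm}

\begin{proof}
Let $j=\lfloor\delta\tau\rfloor$, where $\delta=e^{-\theta_*}/3200$. We may assume that $j\ge1$. If there are more than $j$ twins, the flips at the twins other than $r$ give the partition. So suppose there are at most $j$ twins. There are then also at most $j$ vertices whose two outgoing edges have the same head.

We first show that
\begin{equation}\label{fewpeaks}
\PP(\text{the tour has at most $j$ peaks})\le2^{1-j}.
\end{equation}
Such a tour has a family of at least $\tau/20$ flips, by Lemma~\ref{flips}. Consider the tours for which this family belongs to $T$. The case of $T^*$ is symmetric, by Lemma~\ref{degsum}.

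The first exit from a leaf of $T$ is a peak. So $T$ has at most $j$ leaves, and fewer than $j$ vertices with two children. Remove from the family the twins and the out-neighbors of these at most $2j$ vertices. Among the remaining vertices, choose at least $(\tau/20-5j)/3\ge\tau/100$, no two of which have a common in-neighbor. Flipping any $j$ of them produces at least $(100\delta)^{-j}$ arborescences, each of probability at least $t^j\,\PP(T)$. In each of these, at most $2j$ vertices have two children, and every flipped vertex is one of their children. So each arises from at most $16^j$ choices of $T$. The tours under consideration therefore have total probability at most $(1600\delta/t)^j\le2^{-j}$. This proves \eqref{fewpeaks}.

Mark each edge independently with probability $1/2$. Let $\mathcal M$ be the matching formed by the marked edges that meet no other marked edge. Degrees are bounded, so any given set of $j$ edges contains at least $cj$ edges of $\mathcal M$ with probability at least $1-Ce^{-cj}$. By averaging, we can fix $\mathcal M$ so that the random tour has at least $cj$ peaks in $\mathcal M$ with probability at least $1-Ce^{-cj}$. By Lemma~\ref{clock}, the flips at the peaks in $\mathcal M$ commute and preserve the set of these peaks. Their orbits are the required boxes.
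\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
For a box with sides $m_i$, let $V=\sum\min(\theta m_i,1)^2$. If $S\le C_1\tau$, use the partition of Lemma~\ref{peaks}. Otherwise, form boxes by varying the positions of the open twists, and apply Lemma~\ref{open}. In both cases, the box containing $T$ has $V\ge c\theta^2S$ with probability at least $1-Ce^{-c\theta^2S}$.

Let $u=k+m$. Call a box with polynomial $b(t)=\sum b_it^i$ \emph{flat} if $b_u<e^{\theta/2}b_{u-1}$. Any other box has $b_u-b_{u-1}\ge c\theta b_u$. The sum of $b_u-b_{u-1}$ over all boxes is negative, so
\begin{equation}\label{flat}
a_k\le C\theta^{-1}\sum_{\text{flat boxes}}b_{u-1}.
\end{equation}

The coefficients of $b$ are log-concave with no internal zeros. So, for a flat box, the largest of the at most $n$ numbers $b_it^{i/2}$ has $i\le u-1$. Hence
\[
b(t^{1/2})\le n\,t^{-(u-1)/4}\,b(t^{3/4})
\qquad\text{and}\qquad
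b_{u-1}t^{u-1}\le t^{(u-1)/4}\,b(t^{3/4}).
\]
The second derivative of $\log(1+e^{-\sigma}+\dots+e^{-(m_i-1)\sigma})$ is the variance of a truncated geometric distribution. It is at least $c\min(m_i,1/\theta)^2$ for $\sigma\in[\theta/2,\theta]$. It follows that
\[
\frac{b_{u-1}t^{u-1}}{b(t)}\le n\,\frac{b(t^{3/4})^2}{b(t)\,b(t^{1/2})}\le ne^{-cV}.
\]
Multiplying \eqref{flat} by $t^u/Z$ gives $\PP(\deg T=u)\le Cn\theta^{-1}\EE e^{-cV}$, and the result follows.
\end{proof}

\subsection{Isoperimetry and the probability of a median}\label{iso}

Fix a constant $\lambda\ge1$; the constants in this subsection may depend on it. Call a height \emph{wide} if some Seifert circle of that height has more than $\lambda H$ edges. Let $N$ be the number of wide heights. We will prove the following lower bound.

\begin{prop}\label{lower}
Let $\psi$ be an integer-valued function on arborescences that changes by at most one under each flip of $T$. If $u$ is an integer with $\PP(\psi\ge u)=1/2$, then
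\[
\PP(\psi=u)\ge n^{-C}e^{-2\theta N}.
\]
\end{prop}

We will apply Theorem~\ref{kls} to a cone that is triangulated by the arborescences. The weights $w_e$ can differ by exponentially large factors, and this makes some of the simplices very thin. The next lemma shows that these can be neglected. For $e\notin T$, let $\Gamma(T,e)$ be the cycle in $T\cup\{e\}$.

\begin{lemm}\label{arms}
For every constant $Q$, there is a constant $C$ such that, for any edges $e$ and $g$ with $\varphi(g)-\varphi(e)\ge2N+CH\log n$, we have
\[
\PP\big(e\notin T,\ g\in\Gamma(T,e)\big)\le n^{-Q}\,w_g/w_e .
\]
\end{lemm}

\begin{proof}
\textbf{Step 1: reduction to a random walk.} Let $g$ run from $z'$ to $z$. On the event in question, $g\in T$, and exactly one end $x$ of $e$ is a descendant of $z$. Let $y$ be the other end. There are two choices for $x$; fix one. Condition on the union $\gamma$ of the paths from the root to $y$ and to $z'$. We may assume that $\gamma$ contains neither $x$ nor $z$.

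Let $G$ and $G^*$ be the Green's functions of the backward and forward walks killed on $\gamma$. By Theorem~\ref{wilson}, the conditional probability of the event is at most $G(x,z)$. Let $h(v)$ be the probability that the forward walk from $v$ reaches $x$ before $\gamma$. Reversing paths gives
\[
W_x\,G(x,z)=W_z\,G^*(z,x)=W_z\,h(z)\,G^*(x,x).
\]
One of the two walks can step from $x$ to $y\in\gamma$ along $e$, so $G^*(x,x)=G(x,x)\le W_x/w_e$. Thus $G(x,z)\le C\,h(z)\,w_g/w_e$, and it remains to bound $h(z)$.

\textbf{Step 2: separating circles.} Consider the Seifert circles containing $e$ and $g$, together with the circles that separate these two. They are nested, and consecutive ones differ in height by at most one. For each height from $\varphi(e)+2$ to $\varphi(g)-2$, select the first circle of that height, counting from $e$. The selected circles occur in order of height. They avoid the ends of $e$ and $g$, and each of them meets every path from $e$ to $g$. In particular, each meets $\gamma$, where $h=0$. On and beyond a selected circle, $h$ is at most its maximum on that circle.

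Divide these heights into windows of $4H+2$ consecutive values. All but at most $N/(2H+1)$ of the windows contain $2H+1$ heights that are not wide. In such a window, let $E_0,\dots,E_{2H}$ be selected circles with at most $\lambda H$ edges, listed in order. Let $M$ and $M'$ be the maxima of $h$ on $E_0$ and $E_{2H}$. We claim that
\begin{equation}\label{contract}
M'\le(1-c)M .
\end{equation}
The number of these windows is at least $(\varphi(g)-\varphi(e)-2N-3)/(4H+2)-1$, so \eqref{contract} implies the lemma.

\textbf{Step 3: proof of \eqref{contract}.} We adapt Moser's logarithmic estimate \cite{Mo}. For $\epsilon>0$, the function $U=M-h+\epsilon$ is positive on and beyond $E_0$. On each $E_i$, it takes the value $M+\epsilon$ and also a value at most $M-M'+\epsilon$. So $\log U$ varies along $E_i$ by at least
\[
\Omega=\log\frac{M+\epsilon}{M-M'+\epsilon}.
\]

For a Seifert circle, let $i$ be the number of $E_1,\dots,E_{2H}$ that equal it or separate it from $e$. Put $\chi_a=\min(i,2H-i)$ for each edge $a$ of this circle. The values of $\chi$ on the two circles at a vertex differ by at most one, and they differ only at vertices of $E_1,\dots,E_{2H}$. There are at most $2\lambda H^2$ such vertices. Since $\theta H\le C$, the weights of the edges at these vertices are all within a constant factor of one number $w_*$.

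Let $v$ be a vertex of a circle with $\chi>0$. Both out-neighbors of $v$ lie on or beyond $E_0$. For an edge $a$ out of $v$, put
\[
\rho_a=U(\text{head of }a)/U(v),\qquad q_a=\rho_a-1-\log\rho_a .
\]
The function $h$ is subharmonic for the forward walk away from $x$, so $\sum w_a(\rho_a-1)\le0$, where the sum is over the two edges out of $v$. In particular $\rho_a\le C$, and hence $q_a\ge c(\rho_a-1)^2$.

Both $\chi$ and $w$ are constant on a Seifert circle, and the numbers $\log\rho_a$ sum to zero around it. Therefore
\[
\mathcal E:=\sum_a\chi_a^2w_aq_a=\sum_a\chi_a^2w_a(\rho_a-1).
\]
Group the right-hand side by tails. A vertex contributes at most zero if the two values of $\chi$ there agree. Otherwise it contributes at most $2\chi_aw_a|\rho_a-1|$, where $a$ is the outgoing edge with the larger value. By the Cauchy--Schwarz inequality, $\mathcal E\le C(\mathcal E\,\lambda H^2w_*)^{1/2}$, so $\mathcal E\le C\lambda H^2w_*$.

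For $0<i<2H$, the positive values of $\rho_a-1$ on $E_i$ sum to at least $\Omega$, so $\sum_{a\in E_i}q_a\ge c\,\Omega^2/(\lambda H)$. Summing over $H/2\le i\le3H/2$ gives $\mathcal E\ge cH^2w_*\Omega^2/\lambda$. Hence $\Omega\le C\lambda$. Letting $\epsilon\to0$ proves \eqref{contract}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\mathcal V$ be the quotient of $\RR^{\text{edges}}$ by the coboundaries. It has dimension $n+1$. Give it the quotient of the norm $(\sum w_e^2\xi_e^2)^{1/2}$. Let $\mathcal K\subset\mathcal V$ be the image of the non-negative orthant, and let $\sigma_T$ be the image of the non-negative vectors that vanish on $T$.

The cones $\sigma_T$ triangulate $\mathcal K$. This is due to T\'othm\'er\'esz \cite{To}, and in the planar case to K\'alm\'an and Murakami \cite{KM}; we recall the facts we need. Regard a non-negative vector as a set of edge lengths, and subtract the coboundary of the distance from $r$. The result is non-negative, vanishes on a shortest-path tree, and depends only on the class of the vector. It equals the original vector if that vector already vanishes on an arborescence. So the cones cover $\mathcal K$ and have disjoint interiors. Moreover, if a point in the relative interior of a facet $\{\xi_e=0\}$ of $\sigma_T$ lies in another cone $\sigma_{T'}$, then $T'\subset T\cup\{e\}$, so $T'$ is a flip of $T$.

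Since $w$ is a circulation, $\sum w_e\xi_e$ is a well-defined linear function on $\mathcal V$. Let $\mu$ be the probability measure on $\mathcal K$ with density proportional to $\exp(-\sum w_e\xi_e)$. It is log-concave. The coordinates $(\xi_e)_{e\notin T}$ on $\mathcal V$ are unimodular for every $T$, so $\mu(\sigma_T)$ is proportional to $\prod_{e\notin T}w_e^{-1}$. Thus $\mu(\sigma_T)=\PP(T)$. On $\sigma_T$, the variables $w_e\xi_e$ for $e\notin T$ are independent standard exponentials. In particular, $\int|x|\,d\mu\le n+1$.

On $\sigma_T$, the coordinate $\xi_e$ is given by pairing with the signed cycle $\Gamma(T,e)$. So the linear function $w_e\xi_e$ has norm at most $\sum_{g\in\Gamma(T,e)}w_e/w_g$. The surface measure of the facet $\{\xi_e=0\}$ is $\PP(T)$ times this norm.

Apply Theorem~\ref{kls} to the union of the cones with $\psi<u$. Up to a set of codimension two, its boundary inside $\mathcal K$ is contained in facets of cones with $\psi=u$. We obtain
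\[
\frac cn\le\sum_{e,g}\frac{w_e}{w_g}\,\PP\big(\psi=u,\ e\notin T,\ g\in\Gamma(T,e)\big).
\]
For a suitable $Q$, the pairs covered by Lemma~\ref{arms} contribute at most $c/(2n)$ in total. Each of the at most $4n^2$ other pairs has $w_e/w_g\le n^Ce^{2\theta N}$. The result follows.
\end{proof}

\subsection{Proofs of the main theorems}\label{proofs}

Let $k$ be a descent of the trim diagram $D$, let $u=k+m$, and let $p$ be the length of its longest twist. By Lemma~\ref{reduce} and Propositions~\ref{layers} and~\ref{dilute},
\begin{equation}\label{small}
\tau\le40k,\qquad u\le81k,\qquad p\le Ck,\qquad d\le n\le6d .
\end{equation}

We first bound the number of wide heights. Let $K\ge4$. By Proposition~\ref{layers}, the twists longer than $KH$ meet Seifert circles of at most $8u/(KH)$ different heights. The other twists contain at most $KS$ crossings in total, and each crossing lies on two circles. Hence
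\begin{equation}\label{wide}
N\le\Big(\frac{8u}K+\frac{2KS}\lambda\Big)\theta .
\end{equation}

\begin{prop}\label{slope}
There is $\theta\in(0,\theta_*]$ with $\PP_\theta(\deg T\ge u)=1/2$. It satisfies
\[
\theta^2k\le C\log n\qquad\text{and}\qquad\PP_\theta(\deg T=u)\ge n^{-C}.
\]
\end{prop}

\begin{proof}
An arborescence of degree $m+j$ is determined by the positions of the long twists, whose sum is at most $m+j+1$, and by one of at most four choices in each other twist. So
\[
a_j\le4^\tau\,2^{m+j+1+\tau}\le2^{j+200k}.
\]
Since $a_0\ge1$, this gives $\PP_{\theta_*}(\deg T\ge u)\le\sum_{j\ge k}4^{-j}<1/2$. For $\theta=0$, the probability exceeds $1/2$ by the symmetry of the coefficients. So $\theta$ exists, by continuity.

If $\theta<1/n$, then $\theta N\le1$, and Proposition~\ref{lower} with $\lambda=1$ gives the result. Suppose $\theta\ge1/n$. By Markov's inequality and Lemma~\ref{open}, $k\le u\le CS$. In \eqref{wide}, choose first $K$ and then $\lambda$ to be absolute constants so large that $2\theta N\le c_0\theta^2S/2$. This is possible because $c_0$ does not depend on $\lambda$. Propositions~\ref{lower} and~\ref{upper} now give
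\[
n^{-C}e^{-c_0\theta^2S/2}\ \le\ \PP(\deg T=u)\ \le\ Cn^2e^{-c_0\theta^2S}.
\]
Hence $\theta^2S\le C\log n$, and both claims follow.
\end{proof}

From now on, $\theta$ denotes the number given by Proposition~\ref{slope}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce}, it suffices to show that a descent $k$ of a trim diagram satisfies $k\ge cd/\log d$.

By Lemma~\ref{open} and \eqref{small}, there is an absolute constant $\Lambda\ge120$ such that, for $1/p\le\theta'\le\theta_*$,
\begin{equation}\label{mean}
S(\theta')\ge\Lambda k\quad\Longrightarrow\quad\PP_{\theta'}(\deg T\ge u+p)>1/2 .
\end{equation}
Indeed, $\theta'S(\theta')\ge\Lambda k/p\ge c\Lambda$ in this case. We may assume that $d\ge\Lambda k$. Then $p\ge n/\tau\ge3$, so the root is the first crossing of a long twist of length $p$. Let $\psi(T)$ count the vertices outside this twist that $T$ enters by the upper edge. We have $\deg T-p\le\psi\le\deg T$.

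Put $\theta_0=d/(\Lambda pk)$. Then $1/p\le\theta_0\le40/\Lambda$, and
\[
S(\theta_0)\ge\sum_f\frac{p_f}{\theta_0p}\ge\Lambda k .
\]
By \eqref{mean}, $\PP_{\theta_0}(\deg T\ge u)\ge\PP_{\theta_0}(\psi\ge u)>1/2$. The probability that $\deg T\ge u$ is a non-increasing function of the parameter, so $\theta_0<\theta$. Also $\PP_\theta(\psi\ge u)\le1/2$. Hence there is $\theta_1\in[\theta_0,\theta]$ with $\PP_{\theta_1}(\psi\ge u)=1/2$.

We now work with the parameter $\theta_1$, and put $t=e^{-\theta_1}$. By \eqref{mean}, $S(\theta_1)<\Lambda k$. So \eqref{wide}, with $K=\lambda=4$, gives $\theta_1N\le C\theta_1^2k\le C\log n$. By Proposition~\ref{lower},
\[
\PP_{\theta_1}(\psi=u)\ge n^{-C}.
\]

On the other hand, apply Lemma~\ref{twistformula} to the twist at the root, and denote coefficients by subscripts. The coefficient of $t^u$ in $(1-t)P_r$ is negative, so $A_u<B_{u-p}$. Since $tB(t)\le Z$ and $F(t)\le Z$, we get
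\[
\PP_{\theta_1}(\psi=u)=\frac{[p-1]A_ut^u+t^{p-1}F_ut^u}{Z}\le\frac{(p-1)t^pB(t)+t^{p-1}F(t)}{Z}\le p\,t^{p-1}.
\]
The two bounds show that $\theta_1p\le C\log n$. But $\theta_1p\ge d/(\Lambda k)$ and $n\le6d$, so $k\ge cd/\log d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Theorem~\ref{main} and Proposition~\ref{slope}, $\theta\le C\log d/\sqrt d$. The second inequality of Proposition~\ref{slope} gives $a_je^{-\theta j}\le n^Ca_ke^{-\theta k}$ for every $j$. So $a_j\le n^Ce^{\theta d}a_k$, which is the first claim.

If $d\ge\Lambda k$, then $\theta>\theta_0=d/(\Lambda pk)$, as shown above. Together with $\theta^2k\le C\log n$, this gives the second claim.
\end{proof}

\begin{rema}
The logarithm in Theorem~\ref{main} comes from the polynomial factor in Proposition~\ref{lower}. By Theorem~\ref{second}, it can be removed for trim diagrams with $p\le\sqrt{d/\log d}$. The method relies on growth of the coefficients, so it does not decide the inequalities on a nearly constant stretch around the middle. These inequalities, and the statement about equality in Conjecture~\ref{fox}, remain open.
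\end{rema}

\begin{thebibliography}{HMV}

\bibitem[AB]{AB} T.~van Aardenne-Ehrenfest and N.~G.~de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin 28 (1951).

\bibitem[AJK]{AJK} S.~Azarpendar, A.~Juh\'asz, and T.~K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, arXiv:2406.08662.

\bibitem[Bo]{Bo} J.~Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484.

\bibitem[BTK]{BTK} N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen, and D.~Kruyswijk, \emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde 23 (1951).

\bibitem[Cr]{Cr} R.~Crowell, \emph{Genus of alternating link types}, Ann. of Math. 69 (1959).

\bibitem[Fox]{Fox} R.~H.~Fox, \emph{Some problems in knot theory}, in Topology of 3-manifolds and related topics, Prentice-Hall, 1962.

\bibitem[GY1]{GY1} Y.~Gao and T.~Yuan, \emph{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855.

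\bibitem[GY2]{GY2} Y.~Gao and T.~Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem[HMV]{HMV} E.~S.~Hafner, K.~M\'esz\'aros, and A.~Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024).

\bibitem[Ha]{Ha} R.~Hartley, \emph{On two-bridged knot polynomials}, J. Austral. Math. Soc. Ser. A 28 (1979).

\bibitem[Jo]{Jo} I.~D.~Jong, \emph{Alexander polynomials of alternating knots of genus two}, Osaka J. Math. 46 (2009).

\bibitem[KMP]{KMP} T.~K\'alm\'an, K.~M\'esz\'aros, and A.~Postnikov, \emph{Trapezodial property of the generalized Alexander polynomial}, preprint, 2025.

\bibitem[KM]{KM} T.~K\'alm\'an and H.~Murakami, \emph{Root polytopes, parking functions, and the HOMFLY polynomial}, arXiv:1305.4925.

\bibitem[KLS]{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.

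\bibitem[Ka]{Ka} L.~H.~Kauffman, \emph{Formal knot theory}, Princeton University Press, 1983.

\bibitem[MSV]{MSV} K.~M\'esz\'aros, M.~Sherman-Bennett, and A.~Vidinas, \emph{A dimer view on Fox's trapezoidal conjecture}, preprint.

\bibitem[Mo]{Mo} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961).

\bibitem[Mu58]{Mu58} K.~Murasugi, \emph{On the Alexander polynomial of the alternating knot}, Osaka Math. J. 10 (1958).

\bibitem[Mu85]{Mu85} K.~Murasugi, \emph{On the Alexander polynomial of alternating algebraic knots}, J. Austral. Math. Soc. Ser. A 39 (1985).

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003).

\bibitem[St]{St} A.~Stoimenow, \emph{Diagram genus, generators, and applications}, CRC Press, 2016.

\bibitem[To]{To} L.~T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, arXiv:2204.12419.

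\bibitem[Wi]{Wi} D.~B.~Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of Computing, 1996.

\end{thebibliography}

\end{document}
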